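\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmgap}{Theorem~\ref{thm:gap}}
\newtheorem*{thmlimits}{Theorem~\ref{thm:limits}}
\newtheorem*{thmrational}{Theorem~\ref{thm:rational}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Vol}{Vol}

\title{Finitely many finite quotients and a volume bound determine a hyperbolic 3-manifold}
\author{Claude}
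\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite-volume hyperbolic 3-manifold $M$ is, for some $n$, the unique hyperbolic 3-manifold of least volume whose fundamental group has the same quotients of order at most $n$ as $\pi_1M$. There is a definite gap in volume, and a corresponding statement holds among all compact orientable 3-manifolds. We also compare the geometric limit of a sequence of hyperbolic 3-manifolds with the limit of their finite quotients. The main step is a rationality criterion: Dehn filling along irrational profinite slopes never produces the profinite completion of a hyperbolic 3-manifold group.
\end{abstract}

\maketitle

\section{Introduction}

The profinite completion $\wh\Gamma$ of a finitely generated group $\Gamma$ carries the same information as the set of its finite quotients. Let $\mathfrak M$ be the class of compact, connected, orientable 3-manifolds with no boundary spheres. We call $M\in\mathfrak M$ \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. The profinite rigidity problem asks whether such a manifold is determined by $\wh{\pi_1M}$.

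Wilton--Zalesskii \cite{WZ17,WZ19} showed that the completion detects hyperbolicity, and Liu \cite{Li23} showed that it determines $M$ up to finitely many possibilities. Using Xu's theorem that profinite isomorphisms respect Dehn filling \cite{Xu24}, Huang \cite{Hu25} proved that profinite rigidity passes to geometric limits, and obtained many rigid examples. Hanany \cite{Ha26} studied the regularity of profinite isomorphisms, and the problem has now been solved by Xu; see also Hou \cite{Ho26}.

\begin{theorem}[{\cite{Xu26}}]\label{thm:xu}
Hyperbolic 3-manifolds $M$ and $N$ with $\wh{\pi_1M}\cong\wh{\pi_1N}$ are homeomorphic.
\end{theorem}

Theorem~\ref{thm:xu} separates $M$ from one competitor at a time. In practice one can inspect only finitely many finite groups, and no finite list separates $M$ from all other hyperbolic manifolds (Example~\ref{ex:surgery}). A volume bound does not reduce the question to finitely many competitors: once $\Vol(M)>2.03$, there are infinitely many hyperbolic manifolds of smaller volume. Theorem~\ref{thm:xu} leaves open the possibility that these imitate $M$ on longer and longer lists of finite groups.

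In this paper we show that this cannot happen. For $X\in\mathfrak M$ with empty or toral boundary, let $\Vol(X)$ be the total volume of the hyperbolic pieces in its prime and geometric decompositions.

\begin{thmgap}
For every hyperbolic 3-manifold $M$ there are $n\in\mathbb N$ and $\varepsilon>0$ with the following property. If $X\in\mathfrak M$ and $\pi_1X$ has the same quotients of order at most $n$ as $\pi_1M$, then $\partial X$ is empty or toral, and either
\begin{enumerate}
\item $X$ has exactly one hyperbolic piece, and this piece is homeomorphic to $M$; or
\item $\Vol(X)\geq\Vol(M)+\varepsilon$.
\end{enumerate}
\end{thmgap}

Say that a sequence $X_i\in\mathfrak M$ \emph{converges profinitely} to $M$ if, for every $n$, the groups $\pi_1X_i$ and $\pi_1M$ eventually have the same quotients of order at most $n$. Sawin--Wood \cite{SW24} described the closure of the set of closed orientable 3-manifold groups under this kind of convergence. Theorem~\ref{thm:gap} says how volume behaves near a hyperbolic point.

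\begin{corollary}
Let $M$ be a hyperbolic 3-manifold.
\begin{enumerate}
\item For some $n$, the manifold $M$ is the only hyperbolic 3-manifold of volume at most $\Vol(M)$ whose group has the same quotients of order at most $n$ as $\pi_1M$.
\item If $X_i$ converges profinitely to $M$, then $\liminf\Vol(X_i)\geq\Vol(M)$.
\end{enumerate}
\end{corollary}

The geometric limit and the profinite limit of a sequence can be different manifolds. The next theorem shows that the second is obtained from the first by topological operations.

\begin{thmlimits}
Suppose that hyperbolic 3-manifolds $M_i$ converge geometrically to a hyperbolic manifold $N$ and profinitely to a hyperbolic manifold $M$. Then either $M_i\cong N\cong M$ for all large $i$, or there is a chain $N=N_0,N_1,\dots,N_r\cong M$ with $r\geq1$, in which each $N_{j+1}$ is a hyperbolic piece of a non-trivial Dehn filling of $N_j$. In the second case $\Vol(M)<\Vol(N)$, and if $N$ has one cusp then $M$ is a Dehn filling of $N$.
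\end{thmlimits}

The difficulty in both theorems is the following. A sequence of slopes on a cusp of $N$ has a subsequence converging in $\mathbb P^1(\wh\Z)$, and the finite quotients of the corresponding fillings converge to those of a \emph{profinite Dehn filling}
\[
\Pi(N,\gamma)=\wh{\pi_1N}/\overline{\ncl{\gamma}}.
\]
There are uncountably many profinite slopes, and only countably many are \emph{rational}, that is, represented by curves. The other fillings do not come with a manifold to which Theorem~\ref{thm:xu} could be applied. Our main step excludes them.

\begin{thmrational}
Let $N$ be a hyperbolic 3-manifold, and let $\gamma$ assign profinite slopes to a non-empty set of its cusps. If $\Pi(N,\gamma)\cong\wh{\pi_1M}$ for a hyperbolic 3-manifold $M$, then at least one of the slopes is rational.
\end{thmrational}

To prove this, we construct a finite cover of $N$ and a finite character $\chi$ that is trivial on exactly one cusp. Poincar\'e duality attaches to $\chi$ a slope $s$ on that cusp, defined over a cyclotomic field. The dimension of the $\ell$-adic cohomology of the filled group, twisted by $\chi$, records whether the $\ell$-adic component of the filling slope equals $s$. For the completion of a discrete group this dimension does not depend on $\ell$. We arrange equality at one prime, and it follows at all primes. The character comes from a surface on the boundary of a Thurston cone in a cover of $M$.

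\begin{remark}
Theorem~\ref{thm:rational} does not use Theorem~\ref{thm:xu}. The other two theorems use it to identify the manifold that remains when no filling is left. The proof of Theorem~\ref{thm:gap} specifies $\varepsilon$ in terms of the set of hyperbolic volumes, but gives no bound for $n$.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects the known results that we use and defines profinite Dehn fillings.

Section~\ref{sec:irr} describes the cusp subgroups of an irrational filling.

Section~\ref{sec:rat} proves the rationality criterion.

Section~\ref{sec:conv} reduces profinite convergence to profinite Dehn filling, and proves Theorems~\ref{thm:gap} and~\ref{thm:limits}.

Section~\ref{sec:ex} gives examples that show the limits of these statements.

\section{Preliminaries}\label{sec:pre}

Subgroups of profinite groups are closed, homomorphisms between them are continuous, and generation is topological. We write $d(U)$ for the least number of generators of $U$. A \emph{pro-$p$ element} is one that generates a pro-$p$ group. Our general references are \cite{AFW15} for 3-manifolds and \cite{RZ10,Ri17} for profinite groups and trees.

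\subsection{Profinite completions}

By the work of Agol \cite{Ag13} and Wise \cite{Wi21}, a hyperbolic 3-manifold $M$ has a fibered finite cover with first Betti number at least two, and $\pi_1M$ is good in the sense of Serre. In particular $\wh{\pi_1M}$ is torsion-free.

If $M$ is closed, then $\pi_1M$ is hyperbolic and virtually compact special. By \cite{HW08}, a finite-index subgroup of $\pi_1M$ is then a retract of a finite-index subgroup of a right-angled Artin group. Moreover, for each quasiconvex subgroup $H$, some finite-index subgroup $\Delta\leq\pi_1M$ retracts onto $\Delta\cap H$.

Virtually compact special groups are residually finite, good, and of finite virtual cohomological dimension. So \cite[Theorem D]{WZ17} and the main theorem of \cite{BZ24} give, respectively, the two parts of the next statement.

\begin{proposition}\label{prop:special}
Let $Q$ be a hyperbolic, virtually compact special group, and let $p$ be a prime.
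\begin{enumerate}
\item $\wh Q$ has no subgroup isomorphic to $\Z_p^2$.
\item Every finite $p$-subgroup of $\wh Q$ is conjugate into $Q$. The centralizer in $\wh Q$ of a finite $p$-subgroup of $Q$ is the closure of its centralizer in $Q$.
\end{enumerate}
\end{proposition}

A profinite group \emph{splits} over a subgroup $C$ if it is a profinite HNN extension of a subgroup $A$ along $C$, or a profinite amalgam $A\amalg_CB$ of subgroups with $A\neq C\neq B$.

\begin{proposition}[\cite{WZ19}]\label{prop:nosplit}
If $M$ is hyperbolic, then $\wh{\pi_1M}$ does not split over an abelian subgroup.
\end{proposition}

\begin{proof}
For closed $M$, abelian subgroups are procyclic and the result is in \cite[\S1.2]{WZ19}. For cusped $M$ it is \cite[Proposition 3.1 and Lemma 3.4]{WZ19}. The proof of that lemma uses that each completed cusp group $P$ fixes a vertex of the standard tree, so we check that this can be arranged.

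If $P$ meets all edge stabilizers trivially, it fixes a vertex by \cite[Lemma 3.3]{WZ19}. Otherwise, since $P$ is malnormal \cite[Lemma 4.5]{WZ17}, we may assume $1\neq C\leq P$, and the subtree fixed by $C$ has edge set $P/C$. If its quotient by $P$ is a segment, then $P$ is generated by two adjacent vertex stabilizers. These commute, so one of them is $C$, and $P$ fixes a vertex. This covers all amalgams. If the quotient is a loop, the splitting is an HNN extension with stable letter in $P$, and we replace it by the amalgam $A\amalg_C(C\times\wh\Z)$.
\end{proof}

\begin{lemma}\label{lem:survive}
Let $M$ be closed hyperbolic and let $x\in\wh{\pi_1M}$ be a non-trivial pro-$p$ element. There are an open subgroup $U$ and a homomorphism $U\to\Z_p$ that is non-zero on $U\cap\langle x\rangle$.
\end{lemma}

\begin{proof}
An open subgroup of $\wh{\pi_1M}$ embeds in the completion of a right-angled Artin group $A$, and $x$ has infinite order. It therefore suffices to prove the statement for $\wh A$. We induct on the number of vertices. Write $A=\langle B,v\mid [v,L]=1\rangle$, where $B$ is generated by the vertices other than $v$, and $L$ by the link of $v$. If $x$ survives the retraction to $\wh B$ that kills $v$, induction applies.

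Otherwise take a finite quotient of $A$ in which $x$ survives, and let $B_0,L_0$ be the images of $B,L$. This quotient factors through
\[
\langle B_0,v\mid[v,L_0]=1\rangle=F\rtimes B_0,
\]
where $F$ is free of finite rank. So $x$ maps to a non-trivial pro-$p$ element $x'$ of $\wh F$. Choose a finite quotient of $\wh F$ in which $x'$ survives, and let $U'$ be the preimage of the cyclic group that it generates. There is a map $U'\to\Z/p$ that is non-zero on $x'$. Since $U'$ is free, this map lifts to $\Z_p$. Now pull back to $\wh A$.
\end{proof}

\subsection{Dehn fillings and volume}

We use the following results of J\o rgensen, Thurston and Gromov; see \cite[Chapters 5 and 6]{Th80} and \cite[Chapter E]{BP92}.

\begin{proposition}\label{prop:vol}
\leavevmode
\begin{enumerate}
\item After finitely many slopes are excluded on each cusp of a hyperbolic manifold, every filling of any set of cusps is hyperbolic.
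\item The set of volumes of hyperbolic 3-manifolds is well-ordered.
\item A sequence of hyperbolic manifolds of bounded volume has a geometrically convergent subsequence. If $M_i$ converges geometrically to a hyperbolic manifold $N$, then $M_i$ is eventually a possibly trivial Dehn filling of $N$, and $\Vol(M_i)\to\Vol(N)$.
\item If $X$ is a non-trivial Dehn filling of a hyperbolic manifold $N$, then $\Vol(X)<\Vol(N)$.
\end{enumerate}
\end{proposition}

In (4), $X$ need not be hyperbolic. Indeed, giving the filling cores a large cone order produces a hyperbolic orbifold of volume less than $\Vol(N)$ \cite{NZ85}. A manifold cover of this orbifold of degree $k$ maps to $X$ with degree $k$, and $\Vol$ is a constant multiple of simplicial volume.

\subsection{Profinite Dehn fillings}

Let $P\cong\Z^2$ be the fundamental group of a torus. A \emph{profinite slope} is a direct summand of $\wh P$ isomorphic to $\wh\Z$. Profinite slopes form the compact space
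\[
\varprojlim_m\mathbb P^1(\Z/m)=\prod_\ell\mathbb P^1(\Q_\ell).
\]
A slope is \emph{rational} if it is generated by a primitive element of $P$, and \emph{irrational} otherwise. Thus it is rational exactly when its $\ell$-adic components are all the same point of $\mathbb P^1(\Q)$. Rational slopes are dense. An irrational slope meets $P$ trivially, because the quotient of $\wh P$ by a slope is torsion-free.

\begin{definition}
Let $X\in\mathfrak M$ have boundary tori $T_1,\dots,T_k$, where $k\geq0$. A \emph{filling vector} $\gamma=(\gamma_1,\dots,\gamma_k)$ assigns to each $T_j$ a profinite slope or $0$. In the first case $T_j$ is \emph{filled}. The group $\Pi(X,\gamma)$ is the quotient of $\wh{\pi_1X}$ by the closed normal subgroup generated by the images of the $\gamma_j$.
\end{definition}

If some $\gamma_j$ is rational, we may perform that Dehn filling and delete $\gamma_j$ without changing the group.

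\begin{lemma}\label{lem:continuity}
Let $s^{(i)}$ be rational filling vectors that fill the same tori as $\gamma$ and converge to $\gamma$, and let $X(s^{(i)})$ be the Dehn fillings. For every $n$, the groups $\pi_1X(s^{(i)})$ and $\Pi(X,\gamma)$ eventually have the same quotients of order at most $n$.
\end{lemma}

\begin{proof}
Whether a homomorphism to a group of order at most $n$ kills a slope depends only on the slope modulo $n!$.
\end{proof}

\section{Irrational fillings}\label{sec:irr}

Let $N$ be a cusped hyperbolic manifold, with $\Gamma=\pi_1N$ and cusp groups $P_1,\dots,P_k$. The following proposition combines results of Cooper--Futer, Einstein--Groves, Groves--Manning, Osin and Agol. For us it matters that the filling kernels need only be long: they satisfy no divisibility condition.

\begin{proposition}\label{prop:long}
There is a finite set $\mathcal B\subset\Gamma\setminus\{1\}$ with the following property. Let $L_j\leq P_j$ be finite-index subgroups disjoint from $\mathcal B$, and let $Q=\Gamma/\ncl{L_1,\dots,L_k}$. Then:
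\begin{enumerate}
\item $Q$ is infinite, hyperbolic and virtually compact special, and each $P_j/L_j$ embeds in $Q$;
\item every element of finite order is conjugate into some $P_j/L_j$, and $P_j/L_j$ is the centralizer of each of its non-trivial elements.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 3.1]{EG20} and its proof, which rests on \cite[Theorem 1.1]{CF19}, the group $\Gamma$ acts cocompactly on a CAT(0) cube complex $\mathcal X$ dual to finitely many \emph{closed} quasi-Fuchsian surface subgroups. Each $P_j$ fixes a point, and each non-trivial cube stabilizer has finite index in a conjugate of some $P_j$.

Hyperplane stabilizers are commensurable with conjugates of the surface subgroups, so they contain no parabolics. The stabilizer of a cube of positive dimension virtually stabilizes a hyperplane, and is therefore trivial. Thus $\Gamma$ acts freely away from the vertices. Since fixed sets are convex, a non-trivial element fixes at most one point. It follows that the non-trivial vertex stabilizers are exactly the conjugates of the $P_j$.

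Let $K=\ncl{L_1,\dots,L_k}$. By \cite[\S6]{GM23}, the quotient $K\backslash\mathcal X$ is a CAT(0) cube complex whenever the $L_j$ avoid a certain finite set and each conjugate of $L_j$ fixes every cube whose stabilizer has infinite intersection with the corresponding conjugate of $P_j$. The second condition is automatic here. By \cite[Theorem 1.1]{Os07}, after enlarging the finite set, each $P_j/L_j$ embeds in $Q$, the group $Q$ is hyperbolic, and a chosen non-trivial commutator survives in $Q$.

The action of $Q$ on $K\backslash\mathcal X$ is cocompact and free away from the vertices, and its non-trivial stabilizers are conjugates of the finite groups $P_j/L_j$. So $Q$ is virtually compact special \cite{Ag13}. A non-trivial finite subgroup fixes exactly one point, which gives (2). In particular finite subgroups are abelian, so $Q$ is infinite.
\end{proof}

\begin{proposition}\label{prop:cores}
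Suppose that each $\gamma_j$ is irrational or zero. Put $G=\Pi(N,\gamma)$ and $C_j=\wh P_j/\gamma_j$, and let $p$ be a prime.
\begin{enumerate}
\item Each $C_j$ embeds in $G$.
\item If $i\neq j$, no non-trivial element of $C_i$ is conjugate into $C_j$.
\item $C_j$ is the centralizer of each of its non-trivial elements.
\item Every subgroup isomorphic to $\Z_p^2$ is conjugate into some $C_j$.
\item Some open subgroup $U$ has a non-zero homomorphism to $\Z_p$ that vanishes on $U\cap gC_jg^{-1}$ for all $g\in G$ and all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_j(n)=P_j\cap(\gamma_j+n\wh P_j)$, so that $P_j/L_j(n)=C_j/nC_j$. We have $\bigcap_nL_j(n)=P_j\cap\gamma_j=0$. Hence there is $n_0$ such that $L_j(n)$ avoids $\mathcal B$ whenever $n_0$ divides $n$. For a tuple $\mathbf n=(n_1,\dots,n_k)$ of multiples of $n_0$, put
\[
Q_{\mathbf n}=\Gamma/\ncl{L_1(n_1),\dots,L_k(n_k)}.
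\]
Each $\wh Q_{\mathbf n}$ is a quotient of $G$, and every finite quotient of $G$ factors through one of them. So $G=\varprojlim\wh Q_{\mathbf n}$. By Proposition~\ref{prop:long} and residual finiteness, the kernel of $C_j\to\wh Q_{\mathbf n}$ is exactly $n_jC_j$. This proves (1).

Suppose that $1\neq c\in C_i$ is conjugate into $C_j$. Then $c^{n_0}$ dies in $\wh Q_{\mathbf n}$ whenever $n_j=n_0$. But $C_i$ is torsion-free, so $c^{n_0}$ survives for a suitable $n_i$. This proves (2).

By Propositions~\ref{prop:special}(2) and~\ref{prop:long}(2), applied to a power of prime order, a non-trivial element of $C_j/n_jC_j$ has centralizer $C_j/n_jC_j$ in $\wh Q_{\mathbf n}$. Passing to the limit gives (3).

For (4), let $A\cong\Z_p^2$ and write $Q_m=Q_{(m!,\dots,m!)}$. The kernels of $A\to\wh Q_m$ are non-trivial by Proposition~\ref{prop:special}(1). They decrease, have trivial intersection, and eventually have constant rank. So some $b\in A$ has non-trivial image of finite order in $\wh Q_m$ for all large $m$. This image is conjugate into the image of some $C_j$. Its centralizer, which contains the image of $A$, is then conjugate into the same group. Compactness gives (4).

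Finally, the infinite virtually special group $Q_{\mathbf n}$ has a finite-index subgroup mapping onto $\Z$, and the $C_j$ have finite images in $\wh Q_{\mathbf n}$. This gives (5).
\end{proof}

We call the $C_j$ the \emph{cores}. An open subgroup $U\leq G$ determines a finite cover $N_U$ of $N$. Its cusps correspond to pairs $(j,UgC_j)$. The completed group of such a cusp is conjugate to an open subgroup of $\wh P_j$ containing $\gamma_j$, so it inherits a slope, which is irrational if $\gamma_j$ is. Every conjugate of $\gamma_j$ in $\wh\Gamma$ is conjugate in $\wh{\pi_1N_U}$ to one of the inherited slopes. Hence $U$ is the profinite filling of $N_U$ along them, with cores $U\cap gC_jg^{-1}$.

\section{The rationality criterion}\label{sec:rat}

\begin{theorem}\label{thm:rational}
Let $N$ be a hyperbolic 3-manifold, and let $\gamma$ assign profinite slopes to a non-empty set of its cusps. If $\Pi(N,\gamma)\cong\wh{\pi_1M}$ for a hyperbolic 3-manifold $M$, then at least one of the slopes is rational.
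\end{theorem}

Until Section~\ref{sub:cusped}, assume that $M$ is closed, that all cusps of $N$ are filled along irrational slopes, and that
\[
G=\Pi(N,\gamma)=\wh{\pi_1M}.
\]
We shall reach a contradiction. An open subgroup $U$ determines covers $M_U$ and $N_U$ satisfying the same assumptions. Fix a prime $p$, and let $c_j$ generate the pro-$p$ part of $C_j\cong\wh\Z$. We regard a class $\phi\in H^1(M;\Z)$ as a homomorphism $G\to\Z_p$.

\subsection{A surface crossed by every core}

\begin{lemma}\label{lem:surface}
After replacing $G$ by an open subgroup, there is a class $\phi\in H^1(M;\Z)$ such that $\phi(c_j)\neq0$ for every $j$, and $\phi$ is dual to an embedded oriented surface $S$ whose components are quasi-Fuchsian.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:survive} to each $c_j$, and apply Proposition~\ref{prop:cores}(5). Pass to an open normal subgroup contained in all the resulting subgroups, and rename the manifolds and cores. By normality, every $c_j$ now has non-zero class in $H_1(M;\Q_p)$. These classes span a proper subspace $W$. In particular $b_1(M)\geq2$.

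The unit ball of the Thurston norm is a compact rational polytope \cite{Th86}. The cone over a top-dimensional face contains no line, so the classes in $H_1(M;\Q)$ that define its facets span $H_1(M;\Q)$. Choose one of them, $e$, outside $W$. No $[c_j]$ is a multiple of $e$. Thus the rational classes in $e^\perp$ that vanish on $c_j$ form a proper subspace of $e^\perp$. The facet has non-empty interior in $e^\perp$, so it contains a primitive integral class $\phi$ with $\phi(c_j)\neq0$ for all $j$. Fibered classes lie in the cones over open top-dimensional faces \cite{Th86}, so $\phi$ is not fibered.

Let $S$ be an incompressible surface dual to $\phi$, without spheres. By Thurston and Bonahon, a component $S_0$ that is not quasi-Fuchsian is a virtual fiber. Being embedded, it is then a fiber or separates $M$ into two twisted $I$-bundles. Since $\phi$ vanishes on $\pi_1S_0$, it vanishes on the complementary $I$-bundles. So $\phi$ is a multiple of the class dual to $S_0$, which is fibered or zero. This is impossible.
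\end{proof}

Let $\overline S_1,\dots,\overline S_r\leq G$ be the closures of the groups of the components of $S$. The map $\phi$ vanishes on each of them. For an open subgroup $U$, let $Y_U$ be the oriented graph dual to the preimage of $S$ in $M_U$. Its edge set is
\[
E_U=\bigsqcup_a U\backslash G/\overline S_a .
\]
The collapse $M_U\to Y_U$ induces $U\to\wh{\pi_1Y_U}$, and hence a homomorphism
\[
z_U\colon U\to H_1(Y_U;\Z_p)\subset\Z_p[E_U].
\]
The coefficients of $z_U(x)$ are intersection numbers with the lifts of $S$, and their sum is $\phi(x)$. For $x\in G$ with $\phi(x)\neq0$, define
\[
a_U(x)=\frac{z_U(x^n)}{\phi(x^n)}\in\Q_p[E_U],\qquad\text{where $n\geq1$ and $x^n\in U$.}
\]
This does not depend on $n$, and its coefficients sum to $1$. If $V\leq U$, the projection $E_V\to E_U$ sends $a_V(x)$ to $a_U(x)$. If $V$ is normal, then $G$ permutes $E_V$, and $a_V(gxg^{-1})=g\cdot a_V(x)$.

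\subsection{Isolating one cusp}

\begin{lemma}\label{lem:orbits}
For some open normal subgroup $V$, the vectors $a_V(c_1),\dots,a_V(c_k)$ lie in distinct $G$-orbits.
\end{lemma}

\begin{proof}
Fix $i\neq j$. The closed sets $\{g: g\cdot a_V(c_j)=a_V(c_i)\}$ decrease with $V$, so it is enough to show that their intersection is empty. Suppose it is not. Then $x=c_i$ and some conjugate $y$ of $c_j$ satisfy $a_V(x)=a_V(y)$ for all open normal $V$.

The common stabilizer of these vectors contains $x$ and $y$. Let $H$ be a Sylow pro-$p$ subgroup of it containing $x$. Then $H$ also contains a conjugate of $y$. By Proposition~\ref{prop:cores}(2), $H$ does not embed in $\Z_p$. So $K=H\cap\ker\phi$ is non-trivial, and hence infinite.

We claim that an open subgroup of $K$ lies in a conjugate of some $\overline S_a$. Let $v$ be the $p$-adic valuation of $\phi(x)$. Given an open normal subgroup $V_0$, choose $m\geq v$ with $x^{p^m}\in V_0$, and put $V=V_0\cap\phi^{-1}(p^m\Z_p)$. The vector $z_V(x^{p^m})$ is $H$-invariant, its coefficients lie in $\Z_p$, and their sum has valuation $m+v$. The sizes of $H$-orbits are powers of $p$, so some orbit $O\subset E_V$ has at most $p^{m+v}$ elements.

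The function $\phi\bmod p^m$ is well defined on $E_V$. It is constant on $K$-orbits, and it takes at least $p^{m-v}$ values on $O$ because $x\in H$. Therefore $K$ has an orbit of size at most $p^{2v}$ on $E_V$, and so also on $E_{V_0}$. This bound does not depend on $V_0$. By compactness, $K$ has a finite orbit on $\varprojlim E_{V_0}=\bigsqcup_aG/\overline S_a$. This proves the claim.

Let $\overline S$ be the conjugate given by the claim. Quasi-Fuchsian subgroups are quasiconvex, so there are an open subgroup $G_1$ and a retraction $\rho\colon G_1\to G_1\cap\overline S$. Choose an open normal subgroup $G_2$ of $G$ with $G_2\leq G_1$ and $K\cap G_2\leq\overline S$. Take $1\neq b\in K\cap G_2$, and a positive power $h$ of $x$ in $G_2$. Both $b$ and $hbh^{-1}$ lie in $K\cap G_2$, so
\[
hbh^{-1}=\rho(hbh^{-1})=\rho(h)\,b\,\rho(h)^{-1}.
\]
Hence $\rho(h)^{-1}h$ commutes with $b$, and so does its pro-$p$ part $w$. We have $\phi(w)=\phi(h)\neq0$ and $\phi(b)=0$. As $G$ is torsion-free, $\langle w,b\rangle\cong\Z_p^2$. This contradicts Proposition~\ref{prop:special}(1).
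\end{proof}

Different lifts of the same core may still give the same vector. We remove these coincidences by enlarging $V$.

\begin{lemma}\label{lem:isolate}
After renumbering the cusps, there is an open subgroup $U\geq C_1$ such that $a_U(gc_jg^{-1})=a_U(c_1)$ only if $j=1$ and $g\in U$.
\end{lemma}

\begin{proof}
Take $V$ as in Lemma~\ref{lem:orbits}, and write $a_j=a_V(c_j)$. Choose a field embedding $\Q_p\to\mathbb C$, and give $\mathbb C[E_V]$ its standard Hermitian norm, which is $G$-invariant. Renumber so that $a_1$ has the largest norm among the $a_j$. Let $U$ be the stabilizer of $a_1$. It contains $V$ and $C_1$.

Two vectors have the same image in $\mathbb C[E_U]$ exactly when they have the same average under $U/V$. So the equality in the statement means that
\[
a_1=\frac1{[U:V]}\sum_{u\in U/V}ug\cdot a_j .
\]
Each vector $ug\cdot a_j$ has norm at most $\|a_1\|$. By strict convexity they all equal $a_1$. Thus $g\cdot a_j=a_1$, which forces $j=1$ and $g\in U$.
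\end{proof}

Let $T$ be the cusp of $N_U$ with core $C_1$. For a character $\chi$ with values in a field, a \emph{$\chi$-cocycle} is a function $u$ to that field satisfying $u(xy)=u(x)+\chi(x)u(y)$.

\begin{lemma}\label{lem:character}
There are a root of unity $\zeta\in\overline\Q_p$, a character $\chi\colon U\to\langle\zeta\rangle$ and a continuous $\chi$-cocycle $u\colon U\to\Q_p(\zeta)$ such that $\chi$ is trivial on $T$, is non-trivial on every other cusp of $N_U$, and $u(c_1)\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:isolate}, the vectors $a_U(gc_jg^{-1})$ belonging to the other cusps differ from $a_U(c_1)$. They are not proportional to it, since all these vectors have coefficient sum $1$. So there is a linear map $\theta\colon H_1(Y_U;\Z_p)\to\Z_p$ that vanishes on the class of $c_1$ and is non-zero on every other core. We also write $\theta$ for $\theta\circ z_U$.

The restriction of $\phi$ to $U$ also factors through $H_1(Y_U;\Z_p)$. Send each element $f$ of a free basis of $\pi_1Y_U$ to
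\[
\begin{pmatrix}(1+t)^{\theta(f)}&\phi(f)\\0&1\end{pmatrix}\in\mathrm{GL}_2(\Z_p[[t]]).
\]
This gives a continuous representation of $\wh{\pi_1Y_U}$, and hence of $U$. The matrix of $x\in U$ has upper left entry $(1+t)^{\theta(x)}$. Call its upper right entry $u_t(x)$. Then $u_0=\phi$, so $u_t(c_1)$ is a non-zero power series. By Weierstrass preparation it has finitely many zeros in the open unit disc of $\overline\Q_p$. Now take $\zeta$ of sufficiently large $p$-power order, and put $\chi=\zeta^\theta$ and $u=u_{\zeta-1}$.
\end{proof}

\subsection{Comparing the primes}\label{sub:primes}

Let $E=\Q(\zeta)$, and regard $\chi$ as a character of both $\pi_1M_U$ and $\pi_1N_U$ with values in $E$. Let $d_M$ and $d_N$ be the dimensions of the spaces of $E$-valued $\chi$-cocycles on these two groups. Write $P=\pi_1T$, and let $\sigma=(\sigma_\ell)_\ell$ be the irrational slope on $T$.

A torus has no cohomology with coefficients in a non-trivial character. So
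\[
H^1(\partial N_U;\chi^{\pm1})=\operatorname{Hom}(P,E).
\]
By Poincar\'e--Lefschetz duality, the images of $H^1(N_U;\chi)$ and $H^1(N_U;\chi^{-1})$ in this plane are each other's annihilators under the cup product. Complex conjugation exchanges them, so both have dimension one. Coboundaries vanish on $P$. Hence the restrictions to $P$ of the $\chi$-cocycles on $\pi_1N_U$ form a line $I\subset\operatorname{Hom}(P,E)$. Let $s\in\mathbb P(P\otimes E)$ be its annihilator.

Let $\ell$ be any prime, let $\iota\colon E\to\overline\Q_\ell$ be any embedding, and put $L=\Q_\ell(\iota\zeta)$. An $L$-valued $\iota\chi$-cocycle on a finitely generated group defines a homomorphism to the profinite group $\ell^{-m}\mathcal O_L\rtimes\langle\iota\zeta\rangle$ for some $m$. It therefore extends uniquely to the profinite completion. We can now count the continuous $L$-valued $\iota\chi$-cocycles on $U$ in two ways.

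Since $U=\wh{\pi_1M_U}$, they form a space of dimension $d_M$.

On the other hand, they are the cocycles on $\wh{\pi_1N_U}$ that vanish on all the slopes. On a cusp other than $T$, a cocycle is a multiple of $\iota\chi-1$, so it vanishes on the slope automatically. On $T$, it restricts to an element of $I\otimes_\iota L$, and the condition is that this element kills $\sigma_\ell$. Consequently
\begin{equation}\label{eq:count}
d_N-d_M=\begin{cases}0&\text{if }\iota(s)=\sigma_\ell,\\1&\text{otherwise.}\end{cases}
\end{equation}

Let $\iota_0$ be the inclusion $E\subset\overline\Q_p$. The cocycle of Lemma~\ref{lem:character} is non-zero on $P$ and kills $\sigma_p$. So $\iota_0(s)=\sigma_p$. The left side of \eqref{eq:count} does not depend on $(\ell,\iota)$, and therefore $\iota(s)=\sigma_\ell$ for all $\ell$ and $\iota$. Varying $\iota$ shows that $s$ is fixed by $\operatorname{Gal}(E/\Q)$, so $s\in\mathbb P(P\otimes\Q)$. Varying $\ell$ then shows that $\sigma$ is rational. This is the desired contradiction.

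\subsection{The general case}\label{sub:cusped}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Suppose that all the assigned slopes are irrational. By Proposition~\ref{prop:cores}(2)--(4), the conjugacy classes of maximal abelian subgroups of $\Pi(N,\gamma)$ that contain $\Z_p^2$ are represented, without repetition, by the groups $\wh P_j$ of the unfilled cusps. The same statement holds for $\wh{\pi_1M}$ and the cusps of $M$: use the zero filling vector, or Proposition~\ref{prop:special}(1) if $M$ is closed. So the isomorphism matches the unfilled cusps of $N$ with the cusps of $M$, and identifies their profinite slopes.

Choose a rational slope on each cusp of $M$ so that neither it nor the corresponding slope on $N$ is among those excluded in Proposition~\ref{prop:vol}(1). Filling $M$ gives a closed hyperbolic manifold $M'$. Filling $N$ along those new slopes that are rational gives a hyperbolic manifold $N'$, which still has the cusps originally filled by $\gamma$. Then $\wh{\pi_1M'}\cong\Pi(N',\gamma')$, where $\gamma'$ fills every cusp along an irrational slope. Section~\ref{sub:primes} showed that this is impossible.
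\end{proof}

\section{Profinite convergence and geometric convergence}\label{sec:conv}

In this section $M$ is a hyperbolic manifold and $G=\wh{\pi_1M}$. Let $\mathcal P$ denote the product of a pair of pants with a circle. By geometrization, a manifold in $\mathfrak M$ with empty or toral boundary can be cut along spheres and tori so that, after the spheres are capped, the parts are its hyperbolic pieces, solid tori, and copies of $\mathcal P$. The tori need not be incompressible.

\subsection{Reduction to one hyperbolic piece}

Cyclic covers dual to a fiber have groups of bounded rank. So virtual fibering and Schreier's inequality give
\begin{equation}\label{eq:rank}
d(U)<\tfrac14[G:U]\quad\text{for all sufficiently small open subgroups }U.
\end{equation}

\begin{lemma}\label{lem:pants}
$G$ is not a profinite filling of a solid torus or of $\mathcal P$.
\end{lemma}

\begin{proof}
The group $G$ is non-abelian, which excludes the solid torus.

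We next check that $G$ has trivial center. Otherwise it has a non-trivial central pro-$p$ element $z$ for some $p$. Since $G$ is torsion-free and has an open subgroup mapping onto $\Z_p^2$, a non-trivial power of $z$ lies in a subgroup isomorphic to $\Z_p^2$. If $M$ is closed, this contradicts Proposition~\ref{prop:special}(1). If $M$ is cusped, Proposition~\ref{prop:cores}(3) and (4) make $G$ abelian, again a contradiction.

So if $G=\Pi(\mathcal P,\gamma)$, the circle factor dies. Then $G$ is obtained from the free profinite group $\langle x,y,w\mid xyw=1\rangle$ by killing subgroups of $\langle x\rangle$, $\langle y\rangle$ and $\langle w\rangle$. As $G$ is torsion-free and not procyclic, $x,y,w$ have infinite order in $G$. For a small open normal subgroup $U$, they have order at least $4$ in $G/U$. Cap the boundary of the corresponding cover of the pair of pants. By Riemann--Hurwitz, the resulting surface has genus $g$ with $2g-2\geq\frac14[G:U]$. The group $U$ maps onto the completion of its fundamental group, so $d(U)\geq2g$. This contradicts \eqref{eq:rank}.
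\end{proof}

Let $G[n]$ be the quotient of $G$ by the intersection of all open normal subgroups of index at most $n$. It is finite, and $G=\varprojlim G[n]$. An \emph{$n$-marking} of $X$ is a surjection $\pi_1X\to G[n]$ through which every homomorphism to a group of order at most $n$ factors. It induces an $m$-marking for each $m\leq n$.

\begin{lemma}\label{lem:marking}
If $X_i\in\mathfrak M$ converges profinitely to $M$, then $X_i$ has an $n_i$-marking with $n_i\to\infty$, and $\partial X_i$ is empty or toral for large $i$.
\end{lemma}

\begin{proof}
Suppose that $\pi_1X$ and $G$ have the same quotients of order at most $n\,|G[n]|$, and choose a surjection $f\colon\pi_1X\to G[n]$. Let $R$ be a normal subgroup of index at most $n$. Then $\pi_1X/(R\cap\ker f)$ is a quotient of $G$. It embeds in a product of groups of order at most $n$, so it is a quotient of $G[n]$. Comparing orders gives $\ker f\leq R$. Thus $f$ is an $n$-marking.

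Fix an open normal subgroup $U$ satisfying \eqref{eq:rank}, of index $k$. If $n_i\geq(2k)!$, then $U$ determines a $k$-fold cover $X_i'$ of $X_i$, and every homomorphism $\pi_1X_i'\to\Z/2$ vanishes on the kernel of the marking. Hence $b_1(X_i')\leq d(U)<k$. A boundary component of genus at least two would give $b_1(X_i')\geq-\chi(X_i')\geq k$.
\end{proof}

Fix such a sequence and such markings. A side $B$ of a separating surface $\Sigma\subset X_i$ is \emph{$n$-small} if $\pi_1B$ and $\pi_1\Sigma$ have the same image in $G[n]$.

\begin{lemma}\label{lem:small}
For each $n$ and all large $i$, every embedded sphere or torus in the interior of $X_i$ separates and has an $n$-small side.
\end{lemma}

\begin{proof}
Otherwise, pass to a subsequence containing counterexamples $\Sigma_i$. Suppose first that they all separate, with sides $A_i$ and $B_i$. By a diagonal argument, we may assume that the images of $\pi_1A_i$, $\pi_1B_i$ and $\pi_1\Sigma_i$ in each $G[m]$ are eventually constant. In the limit they give subgroups $A,B,C$ of $G$. Here $C\leq A\cap B$ is abelian, $A\neq C\neq B$, and $A$ and $B$ generate $G$.

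Consider homomorphisms from $A$ and $B$ to a finite group $Q$ that agree on $C$. They factor through the images of $A$ and $B$ in $G[m]$ for some $m\geq|Q|$. For large $i$, van Kampen's theorem assembles them into a homomorphism $\pi_1X_i\to Q$. This factors through the $m$-marking, and so gives a common extension $G\to Q$. Thus $G=A\amalg_CB$, contradicting Proposition~\ref{prop:nosplit}.

If the $\Sigma_i$ do not separate, arrange in addition that the images of the stable letters converge. The same argument shows that $G$ is an HNN extension along $C$, which is again impossible.
\end{proof}

\begin{proposition}\label{prop:piece}
Let $X_i$ converge profinitely to $M$. Suppose that each $X_i$ is cut along spheres and tori into parts which, after capping, are solid tori, copies of $\mathcal P$, or members of a fixed finite set $\mathcal H$ of hyperbolic manifolds. Then $G\cong\Pi(Y,\gamma)$ for some $Y\in\mathcal H$ and some filling vector $\gamma$. Moreover, $Y$ occurs as a part of infinitely many $X_i$ in such a way that $\gamma$ fills each torus of $\partial Y$ that bounds a solid torus on its other side.
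\end{proposition}

\begin{proof}
By Lemma~\ref{lem:small}, after decreasing the $n_i$ while keeping $n_i\to\infty$, every cutting surface in $X_i$ separates and has an $n_i$-small side. The dual graph is a finite tree. Direct each edge away from a small side, and take a vertex with no outgoing edge. This is a part of $X_i$ all of whose complementary components, which we call \emph{branches}, are $n_i$-small. Its fundamental group therefore maps onto $G[n_i]$.

Pass to a subsequence along which this part, after capping, is a fixed manifold $Y$, and each map $\pi_1Y\to G[m]$ is eventually constant. We obtain a surjection $f\colon\wh{\pi_1Y}\to G$.

Let $B\subset X_i$ be a branch attached along a torus $T$, and let $\ell\leq n_i$ be prime. A homomorphism $H_1(B,T)\to\Z/\ell$ extends by zero to $\pi_1X_i$. The extension factors through $G[n_i]$ and vanishes on $\pi_1Y$, so it is zero. Thus $H_1(B,T;\Z)$ is finite, of order prime to every $m\leq n_i$. For such $m$, the map
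\begin{equation}\label{eq:branch}
H_1(T;\Z/m)\to H_1(B;\Z/m)
\end{equation}
is onto, and so is the corresponding map over $\Q$. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $\partial B\neq T$, then $B$ has at least two boundary tori, so $b_1(B)\geq2$. Hence \eqref{eq:branch} is an isomorphism.
\item If $\partial B=T$, then $b_1(B)=1$. The torsion of $H_1(B)$ has the same order as $H^2(B)\cong H_1(B,T)$, which is prime to $m$. Hence the kernel of \eqref{eq:branch} is generated by the slope $s_{T,i}$ that dies in $H_1(B;\Q)$.
\end{enumerate}

Pass to a subsequence along which the set of tori of type (ii) is constant and each $s_{T,i}$ converges to a profinite slope $\gamma_T$. Put $\gamma_T=0$ on the other tori of $\partial Y$, including those in $\partial X_i$. A torus bounding a solid torus is of type (ii).

Fix $n$, and take $m=|G[n]|$. For large $i$, each branch has abelian image in $G[n]$, so $s_{T,i}$ dies in $G[n]$. Hence $f$ kills $\gamma$.

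Conversely, let $q\colon\wh{\pi_1Y}\to Q$ be a finite quotient killing $\gamma$, and take $m=|Q|$. For large $i$, the map $q$ kills the slopes $s_{T,i}$. By (i) and (ii), its restriction to each attaching torus factors through $H_1(B;\Z/m)$, so it extends over that branch. It extends trivially over branches attached along spheres. The resulting homomorphism $\pi_1X_i\to Q$ factors through $G[m]$, and so $q$ factors through $f$.

Therefore $G\cong\Pi(Y,\gamma)$. By Lemma~\ref{lem:pants}, $Y\in\mathcal H$.
\end{proof}

\subsection{Descent}

\begin{proposition}\label{prop:descent}
Let $N$ be hyperbolic, and suppose that $\Pi(N,\gamma)\cong G$. If $\gamma=0$, then $N\cong M$. Otherwise there is a chain $N=N_0,\dots,N_r\cong M$ with $r\geq1$, in which each $N_{j+1}$ is a hyperbolic piece of a non-trivial Dehn filling of $N_j$, and $\Vol(N)>\Vol(M)$.
\end{proposition}

\begin{proof}
The first assertion is Theorem~\ref{thm:xu}. If $\gamma\neq0$, one of its slopes is rational by Theorem~\ref{thm:rational}. Fill along it to obtain a manifold $X$ with $G\cong\Pi(X,\gamma')$.

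Approximate $\gamma'$ by rational filling vectors. By Lemma~\ref{lem:continuity}, the resulting fillings of $X$ converge profinitely to $M$. Cut them into the filling solid tori and the parts of a fixed decomposition of $X$. Proposition~\ref{prop:piece} gives a hyperbolic piece $N_1$ of $X$ such that $G$ is a profinite filling of $N_1$. By Proposition~\ref{prop:vol}(4),
\[
\Vol(N_1)\leq\Vol(X)<\Vol(N).
\]
Repeat with $N_1$. Since volumes are well-ordered, the process reaches a manifold $N_r$ with zero filling vector. Then $N_r\cong M$.
\end{proof}

\begin{theorem}\label{thm:gap}
For every hyperbolic 3-manifold $M$ there are $n\in\mathbb N$ and $\varepsilon>0$ with the following property. If $X\in\mathfrak M$ and $\pi_1X$ has the same quotients of order at most $n$ as $\pi_1M$, then $\partial X$ is empty or toral, and either
\begin{enumerate}
\item $X$ has exactly one hyperbolic piece, and this piece is homeomorphic to $M$; or
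\item $\Vol(X)\geq\Vol(M)+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v_0$ be the least volume of a hyperbolic 3-manifold. Let $v^+$ be the least volume of a cusped hyperbolic 3-manifold that exceeds $\Vol(M)$. Choose any
\[
0<\varepsilon<\min\{v_0,\ v^+-\Vol(M)\}.
\]
If no $n$ works, there is a sequence of counterexamples $X_i$ converging profinitely to $M$. By Lemma~\ref{lem:marking}, we may assume that their boundaries are empty or toral. Then $\Vol(X_i)<\Vol(M)+\varepsilon$, and (1) fails for every $X_i$.

The number of hyperbolic pieces of $X_i$ is bounded. By Proposition~\ref{prop:vol}(3), along a subsequence these pieces are possibly trivial Dehn fillings of members of a finite set $\mathcal H$ of hyperbolic manifolds, each of volume at most $\Vol(M)+\varepsilon$. Decompose $X_i$ as at the start of this section, and cut off these filling solid tori as well, keeping the connected-sum spheres away from them. Proposition~\ref{prop:piece} gives $Y\in\mathcal H$ with $G\cong\Pi(Y,\gamma)$.

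If $\gamma\neq0$, then $Y$ is cusped, and $\Vol(Y)>\Vol(M)$ by Proposition~\ref{prop:descent}. So $\Vol(Y)\geq v^+$, contrary to the choice of $\varepsilon$. Hence $\gamma=0$ and $Y\cong M$. By the last assertion of Proposition~\ref{prop:piece}, for infinitely many $i$ no filling solid torus is attached to $Y$, so $M$ is itself a hyperbolic piece of $X_i$. The other hyperbolic pieces have total volume less than $\varepsilon<v_0$, so there are none. Thus (1) holds, a contradiction.
\end{proof}

\begin{theorem}\label{thm:limits}
Suppose that hyperbolic 3-manifolds $M_i$ converge geometrically to a hyperbolic manifold $N$ and profinitely to a hyperbolic manifold $M$. Then either $M_i\cong N\cong M$ for all large $i$, or there is a chain $N=N_0,N_1,\dots,N_r\cong M$ with $r\geq1$, in which each $N_{j+1}$ is a hyperbolic piece of a non-trivial Dehn filling of $N_j$. In the second case $\Vol(M)<\Vol(N)$, and if $N$ has one cusp then $M$ is a Dehn filling of $N$.
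\end{theorem}

\begin{proof}
For large $i$, the manifold $M_i$ is a Dehn filling of $N$. If these fillings are eventually trivial, then $N\cong M$ by Theorem~\ref{thm:xu}. Otherwise, along a subsequence, they fill a fixed non-empty set of cusps and their slopes converge to a filling vector $\gamma\neq0$. By Lemma~\ref{lem:continuity}, the finitely generated profinite groups $\Pi(N,\gamma)$ and $G$ have the same finite quotients, so they are isomorphic. Now apply Proposition~\ref{prop:descent}.

If $N$ has one cusp, then $\gamma$ is rational by Theorem~\ref{thm:rational}, and the closed manifold $N(\gamma)$ has completed fundamental group $G$. Since the completion detects hyperbolicity \cite{WZ17,WZ19} (see \cite[Proposition 2.2]{Hu25}), the manifold $N(\gamma)$ is hyperbolic. So $N(\gamma)\cong M$ by Theorem~\ref{thm:xu}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The volume bound is necessary]\label{ex:surgery}
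Every hyperbolic manifold $M$ contains a knot with hyperbolic exterior $N$ \cite{My82}. Let $\mu$ be its meridian and $\lambda$ a longitude. The slopes $\mu+i!\lambda$ converge to $\mu$ in $\mathbb P^1(\wh\Z)$. So the fillings $N(\mu+i!\lambda)$ converge profinitely to $M$ and geometrically to $N$. In particular, for every $n$, infinitely many hyperbolic manifolds have the same quotients of order at most $n$ as $M$.
\end{example}

\begin{example}[The constants depend on more than a volume bound]
Let $N$ have one cusp, and let $M=N(s)$ be a long filling. Applying Example~\ref{ex:surgery} to the core shows that $\varepsilon\leq\Vol(N)-\Vol(M)$, which tends to zero as $s$ grows. Also, for any $n$, there are two non-homeomorphic hyperbolic fillings of $N$ whose slopes agree modulo $n!$. Theorem~\ref{thm:gap} fails with this $n$ for whichever has the larger volume, or for both if the volumes agree.
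\end{example}

\begin{example}[Non-hyperbolic pieces are not seen]
For a prime $q>n$, the connected sum of $M$ and the lens space $L(q,1)$ has the same volume and the same quotients of order at most $n$ as $M$. So alternative (1) of Theorem~\ref{thm:gap} cannot be replaced by $X\cong M$.
\end{example}

\begin{thebibliography}{AFW15}
\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).
\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.
\bibitem[BP92]{BP92} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.
\bibitem[BZ24]{BZ24} M. Boggi and P. Zalesskii, \emph{Finite subgroups of the profinite completion of good groups}, arXiv:2406.08639.
\bibitem[CF19]{CF19} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. 23 (2019).
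\bibitem[EG20]{EG20} E. Einstein and D. Groves, \emph{Relative cubulations and groups with a 2-sphere boundary}, Compos. Math. 156 (2020).
\bibitem[GM23]{GM23} D. Groves and J. F. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).
\bibitem[HW08]{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
\bibitem[Ha26]{Ha26} L. Hanany, \emph{Regularity of profinite isomorphisms of hyperbolic 3-manifolds}, arXiv:2607.04530.
\bibitem[Ho26]{Ho26} Y. Hou, \emph{Cubical residual complexes and profinite rigidity of real hyperbolic lattices}, arXiv:2609.16020.
\bibitem[Hu25]{Hu25} Y. Huang, \emph{Profinite rigidity and geometric convergence}, arXiv:2501.02234.
\bibitem[Li23]{Li23} Y. Liu, \emph{Finite-volume hyperbolic 3-manifolds are almost determined by finite quotient groups}, Invent. Math. 231 (2023).
\bibitem[My82]{My82} R. Myers, \emph{Simple knots in compact, orientable 3-manifolds}, Trans. Amer. Math. Soc. 273 (1982).
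\bibitem[NZ85]{NZ85} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).
\bibitem[Os07]{Os07} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).
\bibitem[Ri17]{Ri17} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.
\bibitem[RZ10]{RZ10} L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.
\bibitem[SW24]{SW24} W. Sawin and M. M. Wood, \emph{Finite quotients of 3-manifold groups}, Invent. Math. 237 (2024).
\bibitem[Th80]{Th80} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.
\bibitem[Th86]{Th86} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.
\bibitem[WZ17]{WZ17} H. Wilton and P. Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017).
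\bibitem[WZ19]{WZ19} H. Wilton and P. Zalesskii, \emph{Profinite detection of 3-manifold decompositions}, Compos. Math. 155 (2019).
\bibitem[Wi21]{Wi21} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, 2021.
\bibitem[Xu24]{Xu24} X. Xu, \emph{Profinite rigidity witnessed by Dehn filling}, preprint, 2024.
\bibitem[Xu26]{Xu26} X. Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.
\end{thebibliography}

\end{document}
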